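\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ffn}{\mathrm{ffn}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\mff}{\textsc{FireFighting}}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\M}{\mathsf M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}

\title{Firefighting on Trees is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the game in which $m$ firefighters try to put out a fire that spreads along the edges of a graph and can reignite extinguished nodes. Deciding whether they succeed is known to be \texttt{PSPACE}-complete when $m$ is part of the input. We show that it is \texttt{PSPACE}-complete even on trees, for every fixed $m\ge5$. In contrast, whenever three firefighters can extinguish an $n$-node graph, they can do so in $n^{O(\log n)}$ rounds. Hence the hardness does not extend to $m=3$ unless \texttt{PSPACE} lies in nondeterministic quasi-polynomial time.
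\end{abstract}

\section{Introduction}
We consider the following game on a simple undirected graph $G$. Initially every node burns. In each round, $m$ firefighters put out $m$ nodes of their choice. Then every node next to a burning node ignites, even if it has just been put out. The \emph{firefighter number} $\ffn(G)$ is the least $m$ for which the fire can be removed completely. Bernshteyn and Lee~\cite{BL} studied it as the inspection number, reading the burning nodes as the possible positions of an invisible intruder.

Althoetmar, Schade and Sch\"urenberg~\cite{ASS} proved that deciding $\ffn(G)\le m$ is \texttt{NP}-hard and lies in \texttt{PSPACE}, and that shortest strategies can have superpolynomial length. Ben-Ameur and Maddaloni~\cite{BM} then proved \texttt{PSPACE}-completeness. These constructions use large cliques and a number of firefighters that grows with the instance. For the related Hunter and Rabbit game, the complexity on trees and for a fixed number of hunters was raised in~\cite{AFGP,BGM}. We study the following problem for fixed $m$.

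\begin{framed}
\noindent\textbf{($m$-\mff):}\\
\hspace*{5mm}\textbf{Input:} A graph $G$.\\
\hspace*{5mm}\textbf{Output:} Is $\ffn(G)\le m$?
\end{framed}

\begin{theorem}[Hardness on Trees]\label{thm:hard}
For every fixed $m\ge5$, $m$-\mff{} is \texttt{PSPACE}-complete on trees.
\end{theorem}

\noindent For $m\le2$ the problem is polynomial~\cite{ASS}. It is natural to ask whether Theorem~\ref{thm:hard} holds for all $m\ge3$. Our second result gives a conditional negative answer, even on general graphs.

\begin{theorem}[Three Firefighters]\label{thm:three}
Every $n$-node graph with $\ffn(G)\le3$ has a winning $3$-strategy of length $n^{O(\log n)}$. Hence $3$-\mff{} is not \texttt{PSPACE}-hard unless $\texttt{PSPACE}\subseteq\texttt{NTIME}(2^{\mathrm{polylog}\,n})$.
\end{theorem}

\noindent We do not settle the remaining case $m=4$.

Several ingredients come from earlier work. Burning paths serve as timers in~\cite{BL}, and a timed fuse forces a packing of jobs in~\cite{ASS}. Time reversal is used in~\cite{BGM}. Forcing one subtree to be cleared between two others goes back to Parsons~\cite{Par}. The proofs omitted from the main text are in Appendix~\ref{app}.

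\section{Model}
An \emph{$m$-strategy} is a sequence $(F_1,\dots,F_T)$ of sets of at most $m$ nodes. The nodes of $F_t$ are \emph{guarded} in step $t$. Put $B_0=D_0=V$ and
\[
D_t=B_{t-1}\setminus F_t,\qquad B_t=D_t\cup N(D_t),
\]
where $N(W)$ is the set of nodes outside $W$ with a neighbour in $W$. The strategy \emph{wins} if $B_T=\emptyset$. A node lies in $D_t$ exactly if it is the end of a \emph{surviving walk} $v_1,\dots,v_t$, in which $v_i\notin F_i$ and consecutive nodes are equal or adjacent. Less fire never hurts, so when describing a strategy we may treat extra nodes as burning.

A set is \emph{burning} at time $t$ if it lies in $B_t$, and \emph{clear} if it avoids $B_t$. The \emph{effort} on a set $K$ in the interval $(s,t]$ is $\sum_{s<i\le t}|F_i\cap K|$.

We use two further facts from~\cite{ASS}. First, $\ffn(G)\le2$ if and only if $G$ is a forest of caterpillars. Second, $\ffn(G)\ge4$ if some subgraph $G'$ and some $1\le i\le|G'|-3$ have the property that every set of $i$ nodes of $G'$ has at least three neighbours in $G'$.

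\begin{lemma}[Barrier]\label{lem:barrier}
If a path with $k$ nodes has one end in $B_i$ and the other outside $D_i$ for all $i\in(s,t]$, then the effort on it in $(s,t]$ is at least $t-s-k$.
\end{lemma}
\begin{proof}
The path meets $B_i\setminus D_i$. So in each step its number of burning nodes changes by at least $1$ minus the effort.
\end{proof}

\section{Channels}\label{sec:channels}
We first pass to a game in which all but one of the firefighters are needed to hold the fire back.

\begin{definition}[Channel System]
A \emph{channel} is a tree with a distinguished path from a \emph{sink} to a \emph{source}. The neighbour of the source on this path is the \emph{top}. The subtrees hanging off the path are \emph{jobs}, and none is attached to the ends of the path or to their neighbours. A \emph{channel system} consists of disjoint channels $H_1,\dots,H_{m-1}$, where each $H_j$ with $j\ge2$ has an automorphism swapping its sink and source.
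\end{definition}

In the \emph{channel game}, $B_0$ consists of $H_1$ and all sources, and the sources are added to every $B_t$. The $m$ firefighters must keep the sinks out of $D_t$ for $t\ge1$. They win when $H_1\cap D_T=\emptyset$.

A \emph{state} specifies a node on each path, its \emph{front}, and a set of clear jobs. This set contains all jobs attached before the front and none attached after it. The fronts, the paths beyond them and the other jobs burn. In the \emph{initial state} the front of $H_1$ is its sink, and all other fronts are at the top.

\begin{proposition}[Nesting]\label{prop:nest}
For fixed $m$, one can turn a channel system in polynomial time into a tree $G$ with $\ffn(G)\ge m$ and the following properties.
\begin{enumerate}[(a)]
\item A winning $m$-strategy for $G$ yields a winning strategy for the channel game that is no longer.
\item Suppose that, for each $j\ge2$, $j+1$ firefighters can move the front of $H_j$ alone from its sink to its top. Suppose also that $m$ firefighters can move all fronts to the top from the initial state. If both can be done with the sinks kept out of $D_t$, then $\ffn(G)=m$.
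\end{enumerate}
\end{proposition}

\section{PSPACE-Hardness}\label{sec:hard}
Let $\varphi(u,v,z)$ be a CNF formula with $u,v\in\{0,1\}^n$. Write $u\to v$ if $\varphi(u,v,z)$ holds for some $z$. It is \texttt{PSPACE}-complete to decide whether there is a walk $0^n\to\dots\to1^n$, since such a formula can describe one step of a space-bounded machine. We reduce from this problem.

The current vector will be stored as a set of clear stars at a node $y$. Three channels pass a supply of time around in a cycle. Once per cycle, part of the supply is spent on stars at $y$ and at a second node $x$. This can be done without waste only by performing a step $u\to v$.

\subsection{The tape}
The \emph{tape} is a sequence of $r$ cells, grouped into blocks. Each cell belongs to a \emph{wire} and is to receive a bit.
\begin{itemize}
\item Each variable has a block with two halves of equal length $d$. Its bits must sum to $d$, and those of the first half to $0$ or $d$. The value of the variable is the common bit of the first half.
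\item A clause with $k$ literals has a block with two halves of length $k$. Its bits must sum to $k$, and those of the first half to at least $1$.
\item Each occurrence of a variable in a clause gives two \emph{$x$-wires}. Each has one cell in the variable block and one in the clause block. For a negative literal they join first half to first half and second to second. For a positive literal they cross.
\item For each $i\le n$ there are two \emph{$y$-wires} $y_i^+,y_i^-$. The block of $v_i$ has a cell of $y_i^+$ in its first half and one of $y_i^-$ in its second. In the block of $u_i$ it is the other way round.
\item There are three more $x$-wires, \emph{open}, \emph{reset} and \emph{close}. Each has a single cell, forming a block with prescribed bit $0$.
\end{itemize}
The \emph{core} consists of open, the $u$-blocks, reset, the remaining variable and clause blocks, and close, in this order. Before and after the core there is a \emph{margin}. For each $i$, a margin has a one-cell block of $y_i^+$ with bit $0$ and a one-cell block of $y_i^-$ with bit $1$.

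Give the $j$-th wire $\omega$ the number $K_\omega=1000mr^2+6rj$. The wire has two \emph{items} $\omega^0,\omega^1$ of weights $K_\omega$ and $K_\omega+2$, except that open, reset and close have only $\omega^0$. Let $\X$ and $\Y$ be the sets of $x$-items and $y$-items, write $w$ for weight, and put $W=w(\Y)$. The set
\[
Y(v)=\{(y_i^+)^{v_i},\,(y_i^-)^{1-v_i}: i\le n\}
\]
has weight $W/2$ for every $v$.

Let $\omega_l$ be the wire of cell $l$. The \emph{breakpoints} after cell $i$, for $0\le i\le r$, are the numbers $2+\sum_{l\le i}K_{\omega_l}+2o$ with $0\le o\le r$. For $i=0$, and at the middle and end of each block, we keep only those $o$ that the rules above permit as the sum of the first $i$ bits. Let $h$ be the last breakpoint plus $2$. Then $w(\X),W\le h$.

A \emph{slot} for an item is a pair of breakpoints whose distance is its weight. A \emph{filling} is a sequence of items in consecutive slots that covers the core and uses each $x$-item exactly once.

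\begin{lemma}[Tape]\label{lem:tape}
Every slot covers exactly one cell and admits only items of its wire. The items with slots in a margin are those of $Y(0^n)$, and together they cover it. Fillings correspond to satisfying assignments $(u,v,z)$. A filling uses the $y$-items $\Y\setminus Y(u)$ before reset and $Y(v)$ after it.
\end{lemma}
\begin{proof}
Breakpoints after the same cell are too close for a slot, and breakpoints two cells apart are too far. Across cell $i$ the distance is within $2r$ of $K_{\omega_i}$, which identifies the wire. The item $\omega^b$ raises $o$ by $b$, so consecutive slots obey the block rules. The two cells of an $x$-wire receive complementary bits. Hence the first half of a clause block receives the values of its literals, and the second half their complements. The rest follows from the definitions.
\end{proof}

\subsection{The channel system}
Put $R=100h$, $\theta=100R$ and $N=10^4R$. Lengths of paths and sizes of stars are measured in \emph{units} of $U$ edges or leaves, unless we speak of nodes. Put $\eps=0.0002$ units. We take $U=10^8N$, so that $\eps$ exceeds all quantities below that we call negligible.

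A \emph{star} is attached to the path at its centre, and its leaves are called \emph{main leaves}. An item of weight $w$ is a star of size $1.02(w+1)+1.403$.

\paragraph{Counters.} The channels $H_2=\B$, $H_3=\C$ and $H_4=\A$ are \emph{counters}. Starting at the sink, the path of a counter passes $2N$ nodes that each carry a star, called a \emph{mark}. \emph{Gap} $i$ is the stretch between marks $i$ and $i+1$, and gap $0$ starts at the sink. The node just before mark $1$ carries $4N$ \emph{key stars} of size $2.05$. Gaps have length $1$ unless stated otherwise. After the last mark, the channel continues with the mirror image of its first half.
\begin{center}
\begin{tabular}{c|c|c|l}
counter & length of gap $0$ & size of marks & exceptions\\\hline
$\A$ & $1.1$ & $3.35$ & none\\
$\B$ & $1.4$ & $2.8$ & \emph{gain marks} have size $2.2$\\
$\C$ & $1.3$ & $2.8$ & \emph{tape marks} have size $3.6$
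\end{tabular}
\end{center}
The \emph{level} of a counter is its number of clear marks. It is \emph{closed} if its level is $0$, and \emph{at the bottom} if no key star is clear either.

\emph{The station.} Consider the last $2R+1$ nodes before mark $N/2+1$ of $\A$. The middle one is $x$ and carries the $x$-items. Each of the others carries a \emph{station star} of size $3.35$.

The reset item has a special shape. Let $\Gamma$ be the tree with a root $\rho$, three children and nine grandchildren, where each grandchild has $\theta$ leaf nodes. We join $\rho$ to $x$ and add the main leaves of the item to one grandchild, which counts as its centre.

\emph{The gain marks.} Put $\Sigma=2R+w(\X)+W$ and $g=\Sigma+h+1$. The gain marks of $\B$ are the marks $N/2+100i$ for $1\le i\le g$.

\emph{The tape.} Identify the tape position $j\in\{0,\dots,h\}$ with the level $N/2-j$ of $\C$. For each of these levels $i$, mark $i$ is a tape mark and gap $i$ has length $1.02$. Then, for each breakpoint level $i$, move mark $i$ by $0.002$ towards the sink and mark $i+1$ by $0.002$ towards the source. Breakpoints are even, so no mark is moved twice.

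Thus, for $1\le i'\le i$, the gaps $i',\dots,i$ have total length
\begin{equation}\label{eq:slot}
1.02(i-i'+1)+0.004
\end{equation}
if $i$ and $i'$ are both breakpoint levels, and at least $0.002$ less otherwise.

\paragraph{Memory.} Let $j_0$ be the first breakpoint of the core, and put
\[
\kappa=N+R-j_0+W/2,\qquad N_0=\kappa-\Sigma,\qquad N_1=\kappa+h+1-W.
\]
The path of $H_1=\M$ passes the following, in order, after the sink and its neighbour:
\begin{itemize}
\item a node with the \emph{entry gate}, a star whose size is the total length of the three counters minus $N_0+0.5$;
\item a node with $4N$ \emph{lock stars} of size $3.35$;
\item $\theta/2+10$ plain nodes, the node $y$ with the $y$-items, and $\theta/2+10$ plain nodes;
\item a node with the \emph{exit gate}, a star of size $N_1+3.3$;
\item a plain stretch twice as long as the largest job, ending at the source.
\end{itemize}
The channels $H_5,\dots,H_{m-1}$, if any, are paths with three nodes. The system has polynomial size.

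\paragraph{Potential.} A state with a closed counter lies in a \emph{phase}. In each phase we give values to the jobs and define a potential $\Phi$ from the total value $v$ of the clear jobs. A $y$-item always has its weight as value. Jobs not listed have value $0$.
\begin{center}
\begin{tabular}{c|c|p{8.2cm}|l}
phase & closed & values & $\Phi$\\\hline
1 & $\B$ & marks of $\A$ and $\C$ and station stars $1$; $x$-items their weight, with a bonus of $W$ for reset & $v-\kappa$\\
2 & $\C$ & marks of $\A$ and $\B$ $1$, but gain marks $0$ & $v-\kappa+\Sigma$\\
3 & $\A$ & marks of $\B$ and $\C$ $1$, but tape marks $2$ & $v-\kappa-h-1$
\end{tabular}
\end{center}
If two counters are closed and the third has level at least $3N/4$, the two applicable values of $\Phi$ agree, by the choice of $g$. If the third has a smaller level, both values are negative. We let $\Phi$ be the largest applicable value.

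Let $\lambda$ be the sum of the three levels, $\tau$ the number of clear tape marks, and $Y$ the set of clear $y$-items. In every phase,
\begin{equation}\label{eq:phi}
\lambda+w(Y)-\kappa-(h+1)+\tau\;\le\;\Phi\;\le\;\lambda+w(Y)-\kappa+\Sigma .
\end{equation}
Suppose that $\B$ is closed, the front of $\A$ is at $x$, and no $x$-item is clear. Then $\Phi=0$ means that $\C$ is at tape position $j_0+w(Y)-W/2$.

\subsection{From a walk to a strategy}
\begin{lemma}[Yes-Instances]\label{lem:yes}
If there is a walk $0^n\to\dots\to1^n$, the conditions of Proposition~\ref{prop:nest}(b) hold.
\end{lemma}
\begin{proof}
With one firefighter on each front, the spare one can advance any front up to its next burning job. We do this after every operation. To clean a star at a front, we use the spare firefighter and one borrowed from another front, which retreats by one node per step. We may switch the lender at any time. So a star can be cleaned by letting the other channels retreat by a total of its size.

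To clean reset, guard $x$ and treat the three subtrees below $\rho$ in turn. Finish the first at $\rho$, treat the second with $\rho$ guarded, and start the third from $\rho$. Treat the three stars of the second subtree in the same way, and let the main leaves be the very first thing cleaned. The main leaves need two firefighters inside the job. The rest takes $O(\theta)$ steps and needs three, except for $\theta$ steps in the middle star of the middle subtree, which need four. In particular, three firefighters can move the front of $\B$ or $\C$ alone to the top, and five can do so for $\A$.

From the initial state, clean the entry gate by letting $\B$ and $\C$ retreat to their sinks and $\A$ to level $N_0$. The three current gaps now have total length $3.7$, so the lock stars can be cleaned without losing a mark. Move the front of $\M$ to $y$. We have $\Phi=0$.

Now repeat phases $2,3,1$. They raise $\B$ at the expense of $\A$, then $\C$ at the expense of $\B$, then $\A$ at the expense of $\C$. A phase ends when the falling counter is closed, and we then treat its key stars as burning. For a key star, mark or station star of value $v$, let the closed counter retreat through gap $0$. Let the falling counter retreat through its current gap and $v$ further gaps. Up to $\eps$, this provides at least $v+2.3$, $v+2.1$ and $v+2.4$ units in phases $2$, $3$ and $1$. That exceeds the size of the star in every case, and $\Phi$ stays $0$.

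When the front of $\A$ reaches $x$ for the first time, $\C$ is at the start of the tape. By \eqref{eq:slot}, an item in a slot can be cleaned using gap $0$ of $\B$ and the gaps of that slot. Cover the first margin with $Y(0^n)$. Then, and at each later arrival at $x$, clean the filling for the next step $u\to v$ of the walk.

All $y$-items are clear just before reset, so the front of $\M$ can be moved up to the exit gate. During the $O(\theta)$ extra steps of reset we release $\B$ and $\C$, which is negligible. During the $\theta$ steps that need four firefighters inside the job we also release $\M$. This burns the $y$-items but does not reach the lock. The filling therefore ends with $Y=Y(v)$.

After the last filling, cover the second margin with $Y(0^n)=\Y\setminus Y(1^n)$ and continue to the end of the next phase $2$. Now $\lambda=N_1$, and the counters can retreat by nearly $N_1+3.8$ in total. This suffices for the exit gate. The long stretch of $\M$ then pays for all remaining jobs, first those of $\A$ and then those of $\B$ and $\C$.
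\end{proof}

\subsection{From a strategy to a walk}
Fix a winning strategy for the channel game. Call a time a \emph{rest time} if at most $m-1$ nodes other than main leaves lie in $B_t\setminus D_t$. Every path contains such a node. So at a rest time each path contains exactly one, no job contains any, and the burning set is a state.

Consider the states at the rest times strictly between $0$ and $T$. Put the initial state before them. After them put the state with $\M$ at the top and all other fronts at their sinks. We call consecutive states $S,S'$ a \emph{move}. A job is \emph{gained} if it is clear in $S'$ but not in $S$, and \emph{lost} in the opposite case.

A job is \emph{cleaned} whenever its centre becomes clear after all its main leaves were burning. This takes an effort of at least its size on the main leaves. Let $\J$ be the multiset of jobs cleaned during a move. It contains all gained jobs.

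Count the clear nodes other than main leaves. In a step that does not end at a rest time, this count drops by at least the effort on main leaves. In the last step of a move it drops by at least that effort minus one. Hence, if the exit gate is not clear in $S$,
\begin{equation}\label{eq:move}
\size(\J)\;\le\;(\text{total retreat of the fronts of }\A,\B,\C)+\eps .
\end{equation}
Here an advance counts as a negative retreat. The term $\eps$ absorbs the retreat of the other channels and all job nodes other than main leaves. A counter that gains a job does not retreat.

\begin{lemma}[Reset]\label{lem:reset}
Suppose a move gains reset, cleans fewer than $R$ jobs, and the exit gate is neither clear in $S$ nor cleaned. Then $\J$ contains a copy of every $y$-item not clear in $S$, and a further copy of every $y$-item clear in $S'$.
\end{lemma}
\begin{proof}
Every subset of $\Gamma$ of size strictly between $4\theta+20$ and $5\theta-20$ has at least three neighbours in $\Gamma$. Indeed, a set with at most two neighbours is a union of components left after deleting two nodes. To have such a size it must split one of the nine stars, so one deleted node is a grandchild. If the other is $\rho$, the remaining eight stars form groups of sizes $3,3,2$. If it is a child, they form groups of sizes $6,1,1$ or $5,1,1,1$. Otherwise seven of them stay together and the eighth may be split. In no case can the set contain four whole stars and a substantial part of a fifth.

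During the move, $|D_t\cap\Gamma|$ passes through this range. So there is an interval $(s,s']$ of some length $\ell$ in which the effort on $\Gamma$ is at least $3\ell+\theta-40-m$.

On each side of $x$, choose a station star that is not cleaned in the move. The centre of the upper one stays in $B_t$. The centre of the lower one stays out of $D_t$, since it is clear in $S'$. Apply Lemma~\ref{lem:barrier} to the path between these centres and to the $m-5$ short channels. It follows that the effort on $\M$ in $(s,s']$ is at most $\ell-0.9\theta$.

The path from the sink of $\M$ to the centre of the exit gate receives an effort of at least $\ell-\theta-30$. So too little remains to clean a $y$-item within $(s,s']$.

Let $c$ be the centre of a $y$-item. The paths from $c$ to the sink and to the centre of the exit gate have fewer than $0.6\theta$ nodes each. By Lemma~\ref{lem:barrier}, $c$ is clear at some time in $(s,s']$, and it lies in $D_t$ at some time in $(s,s']$. The first of these events comes earlier, since the item is not cleaned in the interval. This gives the two copies.
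\end{proof}

A state is \emph{at the station} if $\B$ is closed and the front of $\A$ is within $R/2$ nodes of $x$.

\begin{lemma}[No Profit]\label{lem:profit}
Suppose some counter is closed in both $S$ and $S'$, the exit gate is clear in neither, and $\Phi(S)\le0\le\Phi(S')$. Then $\Phi(S)=\Phi(S')=0$, and the jobs lost on the counters have total value at most $4h$. Moreover, one of the following holds.
\begin{enumerate}[(a)]
\item No item is cleaned, and $Y$ does not change.
\item Both states are at the station. Exactly one job is cleaned and gained. It is an item, and the two levels of $\C$ form a slot for it. If it is reset, $Y$ changes from $\Y$ to $\emptyset$. Otherwise no $y$-item is lost.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in the phase of the common closed counter. Let $v$ be the value of $\J$ without the reset bonus, and let $\ell$ be the value lost on the counters.

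A counter that loses value $\ell'$ retreats by at most $1.011\ell'+\zeta$, where $\zeta$ is the length of its gap $0$. There are two exceptions. For $\B$ in phase $2$ we must take $\zeta=2$, because one mark in a hundred may have value $0$. For $\C$ in phase $1$, a retreat involving a gap of the tape is bounded by $1.02\ell'+\zeta$ with $\zeta=1.31$. On the other hand, every job has size at least $1.02$ times its value plus $1.1$, again without the bonus. So \eqref{eq:move} gives
\[
1.02v+1.1|\J|\le\size(\J)\le1.02\ell+4.5 .
\]
We have $0\le\Phi(S')-\Phi(S)\le v-\ell+W$. Hence $|\J|<R$ and no gate is cleaned. By Lemma~\ref{lem:reset}, the bonus is paid for by $y$-items in $\J$, so in fact
\begin{equation}\label{eq:dphi}
0\le\Phi(S')-\Phi(S)\le v-\ell .
\end{equation}
It follows that $|\J|\le4$, that $\ell\le v\le4h$, and that $\Phi(S)\ge-4h$.

\emph{Case 1: no item is cleaned.} If no job of positive value is gained, we are done. Otherwise let $J$ be such a job, of value $v_J$. Its counter does not retreat. So $\size(\J)\le1.02\ell+\zeta^*+\eps$, where $\zeta^*$ is the sum of the constants $\zeta$ of the other two counters:
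\begin{center}
\begin{tabular}{c|cc|cc|cc}
phase & \multicolumn{2}{c|}{1} & \multicolumn{2}{c|}{2} & \multicolumn{2}{c}{3}\\
counter of $J$ & $\A$ & $\C$ & $\A$ & $\B$ & $\B$ & $\C$\\\hline
$\zeta^*$ & $2.71$ & $2.5$ & $3.3$ & $2.4$ & $2.4$ & $2.5$
\end{tabular}
\end{center}
If $J$ is a gain mark in phase $3$, then $\B$ has level about $N/2$ in $S'$. Since $\Phi(S')\ge0$, the counter $\C$ is not closed, and we may use $\zeta^*=1.1+1.03$.

In every case $\size(J)>\zeta^*+\eps+1.02(v_J-1)$. Hence $\ell>v-1$, and equality holds in \eqref{eq:dphi}. In particular no $y$-item is lost, which gives (a).

\emph{Case 2: an item is cleaned.} Then $\size(\J)\ge1.02\max(v,1000)>1.011\ell+4.5$. So we are in phase $1$, and the retreat of $\C$ involves a gap of the tape. Thus the level of $\C$ in $S$ is within $4h$ of the tape. Since $-4h\le\Phi(S)\le0$, the front of $\A$ is within $12h$ nodes of $x$. It moves by at most $4h+1$ nodes, because the station stars have value $1$. So both states are at the station, and the retreat of $\A$ is negligible.

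Let $\C$ lose $j\le\ell$ marks. By \eqref{eq:slot} and \eqref{eq:move},
\[
1.02(v+1)+1.403+1.1(|\J|-1)\le\size(\J)\le1.02(j+1)+1.404+2\eps .
\]
Hence $j\ge v$, so $j=\ell=v$ and $|\J|=1$. Unless both levels of $\C$ are breakpoints, the right side drops by $0.002$ and the inequality fails. Equality in \eqref{eq:dphi} and Lemma~\ref{lem:reset} give the rest of (b).
\end{proof}

The key stars will ensure that some counter is always closed.

\begin{lemma}[Keys]\label{lem:keys}
Consider a move from a state in which the exit gate is not clear.
\begin{enumerate}[(a)]
\item If no counter is at the bottom in $S'$, the total number of marks, key stars and lock stars gained is at most the number of marks lost.
\item If a mark is lost, $\lambda$ does not increase.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j$ marks be lost. In (a), a counter that loses $j'$ marks retreats by at most $1.024(j'+1)$, up to one node. Let $i\ge1$ of the listed jobs be gained. If one of them is on a counter, then $2.05i\le1.024(j+2)+2\eps$. Otherwise $3.35i\le1.024(j+3)+2\eps$. Both inequalities give $i\le j$. In (b), gaining $j+1$ marks would need $2.2(j+1)\le1.024j+2.8+\eps$, which fails for $j\ge1$.
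\end{proof}

\begin{lemma}[No-Instances]\label{lem:no}
A winning strategy for the channel game yields a walk $0^n\to\dots\to1^n$ with at most as many steps.
\end{lemma}
\begin{proof}
\emph{The start.} Consider the last move that gains the entry gate. By \eqref{eq:move}, after it the sum of $\lambda$ and the number of clear lock stars is at most $N_0$. By Lemma~\ref{lem:keys}(a), this persists while no counter is at the bottom. As long as $\lambda\le N+3R$, a move cleans fewer than $N$ jobs. So some counter reaches the bottom while the lock is still incomplete.

Let $S_0$ be the first state in which this happens. If that counter was already closed in the preceding state, and that state has the entry gate clear, take the preceding state instead. Using Lemma~\ref{lem:keys}(b), we see that $S_0$ has a closed counter, $Y=\emptyset$ and $\lambda\le N_0$. By \eqref{eq:phi}, $\Phi(S_0)\le0$. The inequality is strict if $S_0$ is at the station.

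\emph{The middle.} Let $S_1$ be the state from which the exit gate is first gained after $S_0$. We show by induction that every move from $S_0$ to $S_1$ has a common closed counter and keeps $\Phi\le0$. While $\Phi\le0$, \eqref{eq:phi} gives $\lambda\le N+3R$. Take a counter that was most recently at the bottom. By Lemma~\ref{lem:keys}(a), the sum of $\lambda$ and its number of clear key stars has not increased since then. So it has at most $2N$ clear key stars and remains closed in the next move. Lemma~\ref{lem:profit} completes the induction.

\emph{The end.} In $S_1$ the counters can retreat by at most $\lambda+0.02\tau+3.805$. The next move cleans the exit gate and all missing $y$-items. By \eqref{eq:phi} and \eqref{eq:move},
\[
\Phi(S_1)+0.51\ge0.02\,(W-w(Y)).
\]
Hence $\Phi(S_1)=0$ and $Y=\Y$. At the station, $\lambda$ would be smaller than the bound from \eqref{eq:phi} by at least $R/2$, so $S_1$ is not at the station. By Lemma~\ref{lem:profit}, $\Phi=0$ in all states from $S_0$ to $S_1$.

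\emph{The walk.} Items are cleaned only at the station. In a move that starts or ends there, the retreat of $\A$ is negligible and that of $\B$ is at most $1.4$. So $\C$ cannot gain a mark. Also $\A$ cannot lose a station star or an item, since nothing could make up for the loss in $\Phi$. Thus each stay at the station begins below $x$, gains every $x$-item once and ends above $x$. Throughout the stay, $\C$ moves along the tape in one direction.

Between the first and the last $x$-item, the front of $\A$ is at $x$. There, only moves of type (b) change the level of $\C$. So the items cleaned in this period occupy consecutive slots. They include open and close, and $x$-items have slots only in the core. Hence they form a filling, and all other $y$-items of the stay use the margins.

Let the fillings represent the steps $u^k\to v^k$ for $k=1,\dots,p$. We have $p\ge1$, since $Y$ changes. Recall that $Y=\Y$ just before each reset, that $Y=\emptyset$ just after it, and that no $y$-item is lost at any other time. Now apply Lemma~\ref{lem:tape}.
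\begin{itemize}
\item Before the first reset, $Y(u^1)$ must be cleaned in the margin. So $u^1=0^n$.
\item Between two resets no $y$-item is gained twice. So $Y(v^k)$ avoids $\Y\setminus Y(u^{k+1})$, and $v^k=u^{k+1}$.
\item After the last reset, $Y(v^p)\cup Y(0^n)=\Y$. So $v^p=1^n$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in \texttt{PSPACE} is shown in~\cite{ASS}. Hardness follows from Proposition~\ref{prop:nest} and Lemmata~\ref{lem:yes} and~\ref{lem:no}.
\end{proof}

\section{The Length of Shortest Strategies}\label{sec:length}
Let $\varphi$ describe a binary counter, so that the only walk has $2^n-1$ steps. Proposition~\ref{prop:nest}(a) and Lemma~\ref{lem:no} then give the following.

\begin{corollary}[Long Shortest Strategies on Trees]
For each $m\ge5$ there are $\delta>0$ and infinitely many trees $G$ with $\ffn(G)=m$ on which every winning $m$-strategy has length at least $2^{|G|^\delta}$.
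\end{corollary}

Theorem~\ref{thm:three} shows that this cannot happen for $m=3$. Its proof is in Appendix~\ref{app:three}, and the idea is as follows. A burning set with a small boundary has a short description, unless some node $x$ has many clear and many burning branches. Such a node must be guarded, which leaves two firefighters for the rest of the graph. If they make much progress there, they also have time to clear all small branches at $x$, and the description becomes short again. Otherwise, clearing the large branches costs more than they gain.

\section{Implications for the Hunter and Rabbit Game}
In this game the intruder must move in every round. Let $G'$ arise from $G$ by replacing every edge with $|V|+1$ paths of length two. It is shown in~\cite{ASS} that the hunter number of $G'$ equals $\ffn(G)$. If $G$ is a tree, then $G'$ has treewidth at most two. The problem lies in \texttt{PSPACE}~\cite{BGM}, so we obtain the following.

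\begin{corollary}[Hardness of Hunting]
For every fixed $m\ge5$, deciding whether $m$ hunters win is \texttt{PSPACE}-complete on bipartite graphs of treewidth two.
\end{corollary}

\section{Open Problems}
Our results leave out $m=4$. The fifth firefighter is needed above to hold the closed counter, and we do not know whether four firefighters are \texttt{PSPACE}-hard on trees. We also do not know whether the bound of Theorem~\ref{thm:three} can be made polynomial, which would place $3$-\mff{} in \texttt{NP}.

\appendix
\section{Appendix}\label{app}
\subsection{Omitted Proofs of Section~\ref{sec:channels}: Channels}
\begin{proof}[Proof of Proposition~\ref{prop:nest}]
A \emph{bush} of height $j$ is a rooted tree in which nodes of depth less than $j-1$ have $2m+1$ children, and nodes of depth $j-1$ have $\tau_j$ leaf children. With $j+1$ firefighters we can clear it while always guarding its root.

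Let $G_j$ consist of $H_j$ and a bush of height $j$ rooted at each end of its path. For $j\ge2$, add $G_{j-1}$ and an edge from the top of $H_j$ to the source of $H_{j-1}$. Let $G_j^-$ be $G_j$ without the non-root nodes of its two new bushes. Let $k$ be the number of nodes in the channel system, and put $\tau_j=|G_j^-|+k+10$. The tree $G=G_{m-1}$ has polynomial size.

(b) For $j=m-1,\dots,2$, clear the bush at the sink of $H_j$, move the front to the top, and leave one firefighter there. Clear the bush at the sink of $H_1$. We are now in the initial state. Move all fronts to the top. The added edges do no harm, because a top is always burning or guarded. Finally clear the bushes at the sources, for $j=1,\dots,m-1$.

(a) A \emph{sweep} of a bush is an interval in which some path from the root to depth $j-1$ is guarded throughout, and each leaf below its end is guarded at least once. We claim that if the root lies in $D_s$ and is clear at a later time $t$, then $(s,t]$ contains a sweep.

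Choose $(s,t]$ minimal. Then the root is guarded throughout, which settles $j=1$. For $j>1$, some child is unguarded in both steps $s+1$ and $t$. It lies in $D_{s+1}$ and is clear at time $t-1$, so induction applies. The claim also shows $\ffn(G)\ge m$.

Now suppose that $G_j\subseteq D_s$ and that $G_j$ is clear at time $t$. Suppose also that every subinterval of $(s,t]$ of length $\ell$ has effort at most $(j+1)\ell+\sum_{i>j}|H_i|$ on $G_j$. This holds for $j=m-1$ and the whole strategy.

For an end $q$ of the path of $H_j$, call $i$ a \emph{flood time} for $q$ if $G_j^--q\subseteq D_i$. We claim that strictly inside every sweep of the bush at $q$ there is a flood time for $q$, or a time at which $G_j^--q$ is clear. Otherwise, since $G_j^--q$ is connected, its number of nodes in $D_i$ changes by at least $1$ minus the effort in each step but the first. The effort on it during a sweep of length $\ell$ is at most $\ell-\tau_j+k$. So this number would exceed $|G_j^-|$.

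Let $s'\in[s,t]$ be the last flood time, say for $q$, and let $q'$ be the other end. The bush at $q'$ is swept before $q'$ next becomes clear. So there is a time $t'>s'$ at which $G_j^--q'$ is clear, with $q'\in B_i$ for all $i\in[s',t']$. Moreover $q\notin D_i$ for $i\in(s',t']$. Otherwise the bush at $q$ would be swept in this interval while $q'$ burns, giving a later flood time. By Lemma~\ref{lem:barrier}, our assumptions now hold for $G_{j-1}$ on $(s',t']$.

After treating $j=1$, we have an interval and ends $q_j,q_j'$ of every channel with the following property. No surviving walk starts in $H_1$ in the first step or at some $q_j'$ in any step, and ends in $H_1$ in the last step or at some $q_j$ in any step. Reversing time preserves this property with $q_j$ and $q_j'$ exchanged. So we may assume that $q_1$ is the sink of $H_1$. By the automorphisms, we may assume the same for the other channels. The property then says that the channel game is won.
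\end{proof}

\subsection{Omitted Proofs of Section~\ref{sec:length}: The Length of Shortest Strategies}\label{app:three}
We prove Theorem~\ref{thm:three}. The notation of Section~\ref{sec:hard} is no longer in force. We may assume that $G$ is connected. Fix a shortest winning $3$-strategy. No two of its burning sets are equal up to an automorphism of $G$.

The \emph{boundary} of a set consists of its nodes that have a neighbour outside it. Let $\partial_t\subseteq B_t\setminus D_t$ be the boundary of $B_t$. Call $t$ \emph{calm} if $|\partial_t|\le3$, and a \emph{gain time} if $|\partial_t|\le2$. Since $|B_t|\ge|B_{t-1}|-3+|\partial_t|$, any $n+1$ consecutive times include a calm one.

A connected set that is neither burning nor clear is \emph{active}, and it meets $\partial_t$. A \emph{branch} at $x$ is a component of $G-x$ with at least two nodes. A \emph{leg} is a branch that is a caterpillar.

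\begin{lemma}[Few Exceptions]\label{lem:few}
There is $\Lambda=O(\log n)$, with $\Lambda\ge3$, such that the following hold.
\begin{enumerate}[(a)]
\item At most $\Lambda$ branches at $x$ are active at time $s$ and become clear before they are next burning.
\item If $x\notin B_s$, at most $\Lambda$ branches at $x$ are not clear at time $s$.
\item If $|Z|\le3$, at most $\Lambda$ components of $G-Z$ have at least two nodes and at least two neighbours in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let such a branch become clear at time $s+\ell$. While it is active, its number of burning nodes changes by at least $1$ minus the effort per step. So it receives an effort of at least $\ell$ in $(s,s+\ell]$, and at most three such branches have $\ell>n+1$. Order the others by $\ell$. Six consecutive ones need an effort of $6\ell_i$ within $\ell_{i+5}$ steps. Hence $\ell_{i+5}\ge2\ell_i$.

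(b) Such a branch $K$ meets $D_s$. Trace a surviving walk back to its last entry into $K$, and let $T_i$ be the set of nodes it visits from then until time $i$. If it never left $K$, add to every $T_i$ a path in $K$ from its first node to a neighbour of $x$. Then $T_i$ is connected and contains a neighbour of $x$, so $T_s\not\subseteq D_s$.

Let $s-\ell$ be the last time before $s$ with $T_i\subseteq D_i$. From then on, $|T_i\setminus B_i|$ starts at $0$ and changes by at most the effort minus $1$ per step. So $K$ receives an effort of at least $\ell$ in $(s-\ell,s]$. We conclude as in (a).

(c) Suppose six such components are adjacent to the same two nodes $x,y\in Z$ and have sizes in $[\ell,1.1\ell]$, where $\ell\ge2$ is an integer. Consider the subgraph that they induce with $x$ and $y$. A set with at most two neighbours in it is a union of some of the six components, or contains four of them, or lies within two of them and one more node. So its size is not $4\ell-1$, and $\ffn(G)\ge4$. Thus each of $O(\log n)$ size ranges contains boundedly many components.
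\end{proof}

Let $s\le t$ be the last time with $x\in D_s$. Call $x$ \emph{busy} at time $t$ if it is guarded throughout $(s,t]$ and more than $\Lambda+1$ of its branches are clear at time $t$. A maximal interval in which $x$ is busy is a \emph{period} of $x$. Clear branches stay clear while $x\notin D_t$. We record four consequences of Lemma~\ref{lem:few}.
\begin{itemize}
\item[(P1)] All but $\Lambda$ of the clear branches at a busy node were cleared from a burning state while it was guarded. They are therefore legs.
\item[(P2)] At most one node is busy at a time. Otherwise a branch at the node whose guard started later was cleared by a single firefighter. Also, a node that is ever busy has more than four branches, so it lies in no leg of another node. Hence legs of two such nodes are disjoint.
\item[(P3)] If $x$ is not busy, then at most $\Lambda+1$ of its branches are clear, or at most $\Lambda$ are not clear. The latter holds if $x$ was unguarded since $s$, because it was then clear at some time.
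\item[(P4)] If $x\in D_s$ and $x$ is not busy during $[s,t]$, at most $2\Lambda+1$ of its branches are clear at time $t$. Indeed, if $x$ has more branches than this, it cannot become clear without becoming busy.
\end{itemize}

Let $q$ be a sufficiently large constant multiple of $\Lambda$. A set $B$ is \emph{simple} if its boundary has at most three nodes and each boundary node $x$ satisfies the following. Among the branches at $x$ with more than $20$ nodes, those avoiding $B$ are, with at most $q$ exceptions, either all of them or the legs up to some size.

Up to automorphism there are $n^{O(\log n)}$ simple sets. To see this, delete the boundary. Components with at most $20$ nodes fall into boundedly many types, so only their numbers matter. Larger components are branches or are covered by Lemma~\ref{lem:few}(c).

By (P3), $B_t$ is simple at every calm time outside the periods. During a period of $x$, the set of clear branches at $x$ only grows, and the rest of a calm burning set has such a short description. So every period has length at most $L=n^{O(\log n)}$.

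Call $t$ \emph{good} if three firefighters can get from $B_t$ into a simple subset of $B_t$ within $10n(L+n)$ steps. A period without a good time is \emph{bad}. We will show that bad periods lower a potential. First we study what two firefighters can do.

A \emph{position} in a connected graph $H$ is a partition $(C,\{v\},U)$ of its nodes with no edge between $C$ and $U$. Here $C$ is clear and the rest burns. Let $\hat C$ be $C$ together with the leaves of $H$ adjacent to $v$. A side $S\in\{C,U\}$ is \emph{sweepable} if $H[S\cup\{v\}]$ becomes a caterpillar when a new path of two nodes is attached to $v$. If $C$ is sweepable, two firefighters can reach the position from the fully burning graph. If $U$ is sweepable, they can clear $H$ from the position. In both cases $n$ steps suffice.

\begin{lemma}[Two Firefighters]\label{lem:two}
Suppose two firefighters can get from $(C,\{v\},U)$ to $(C',\{v'\},U')$, and no side is sweepable. Then one of the following holds.
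\begin{enumerate}[(a)]
\item $\hat C'\subseteq\hat C$.
\item $\hat C\subseteq\hat C'$, and $\hat C'\setminus\hat C$ consists of the $d\ge1$ nodes other than $v'$ on a shortest $v$--$v'$ path, together with leaves of $H$ attached to that path.
\end{enumerate}
In case (b), the firefighters can idle for $d$ steps at the second position without letting the fire into $C$.
\end{lemma}
\begin{proof}
A \emph{tail} of a subgraph $J$ is a path $u_0u_1u_2$ in which $u_1$ and $u_2$ have no other neighbours in $J$. Suppose that $J\cap C\subseteq\{u_1,u_2\}$ for some tail, and that $J\setminus C'$ lies in some tail. Then two firefighters can clear $J$: they clear the first tail, follow the given strategy, and clear the second tail. So $J$ is a forest of caterpillars. A side that is not sweepable contains two nodes that can serve as a tail at its boundary node.

Suppose first that $v\ne v'$. There are four cases.
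\begin{itemize}
\item If $v'\in C$ and $v\in U'$, then $\hat C'\subseteq C$.
\item If $v'\in U$ and $v\in U'$, then $C'\subseteq U$. Taking $H[C'\cup\{v'\}]$ with a tail in $U'$ shows that $C'$ is sweepable, a contradiction.
\item If $v'\in C$ and $v\in C'$, then $U\subseteq C'$. Taking $H[U\cup\{v\}]$ with a tail in $C$ shows that $U$ is sweepable, a contradiction.
\item If $v'\in U$ and $v\in C'$, then $C\subseteq C'$ and $U'\subseteq U$. Take $H-(C\cup U')$ with one tail in $C$ and one in $U'$. This is a caterpillar, which gives (b). The distance from $v'$ to $C$ is $d+1$.
\end{itemize}

Now let $v=v'$, and suppose that (a) fails. Then some branch $Q$ of $H$ at $v$ lies in $U\cap C'$. Choose a branch $Q_0\subseteq C$. Taking $H[Q\cup\{v\}]$ with a tail in $Q_0$ shows that $Q$ alone would be a sweepable side. So there are branches $Q_1\subseteq U$ and $Q_2\subseteq C'$ different from $Q$. If $Q_1=Q_2$, replace $Q_2$ by $Q_0$. Three tails at $v$ in $Q$, $Q_1$ and $Q_2$ form a subgraph $J$ as above. It is not a caterpillar, a contradiction.
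\end{proof}

\begin{lemma}[Gain Times of a Bad Period]\label{lem:bad}
Consider a bad period of $x$ that contains a gain time. Then $x$ burns up to its last gain time. There is a branch $H$ at $x$, not a leg, such that at each gain time $t$ we have $\partial_t=\{x,v_t\}$ with $v_t\in H$. The resulting positions in $H$ have no sweepable side, and their sets $\hat C_t$ form a chain. Every other branch that is not a leg has the same status at all gain times.
\end{lemma}
\begin{proof}
If $x$ were clear at some time, the later gain times would be simple by Lemma~\ref{lem:few}(b). If $\partial_t=\{x\}$, or if $v_t$ lies in a leg, we can clear all legs at $x$. We can also do so, and then restore the position, if a side is sweepable. In each case $t$ is good, by (P1) and (P3).

Suppose that a later $v_{t'}$ lies in a different branch. That branch was burning at time $t$. We can let it burn, clear all legs and then replay its part of the strategy. So $t'$ is good.

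Finally, two firefighters cannot clear a burning branch that is not a leg. The chain property is Lemma~\ref{lem:two}.
\end{proof}

\paragraph{The potential.} For each period of a node $x$ we choose legs to be \emph{written off}. The candidates are the legs that are burning at some time of the period and clear at a later one. Let $s$ be the first time after the period with $x\in D_s$. If there is no such time, write off all candidates from the time they become clear. Otherwise discard the following candidates, in order.
\begin{enumerate}[(i)]
\item Those that, from time $s$ on, become clear before they are next burning.
\item If $s$ lies in a bad period of another node, those that are not burning at some gain time $t\ge s$ of that period.
\item The last four of the remaining ones to become burning, called the \emph{witnesses}.
\end{enumerate}
Each remaining candidate is written off from the time it becomes clear until it is next burning.

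Only $O(\Lambda)$ branches that are clear at the end of the period are not written off. For non-candidates and for (i), this follows from the definition of a period and Lemma~\ref{lem:few}(a). For (ii), take the gain time $t\ge s$ with the largest $\hat C_t$. All but one of the discarded legs are clear at that time, and (P4) applies.

Let $O_t$ be the union of the legs written off at time $t$. Let $\mu(S)$ count the nodes of $S$, but at most four from each class of nodes with identical neighbourhoods. Put
\[
\Psi_t=\mu\bigl(V\setminus(B_t\cup O_t)\bigr)\in[0,n],
\]
with one modification. From the last time a leg is burning until it is written off, its clear nodes are counted in full. Then
\begin{equation}\label{eq:psi}
\Psi_t\le\Psi_{t-1}+3-\min(4,|\partial_t|)-(\text{total size of the legs newly written off at }t).
\end{equation}
To see this, note that guarding adds at most $3$. The set $B_t\setminus D_t$ contains all or none of the nodes outside $D_t$ in each class, so spreading removes at least $\mu((B_t\setminus D_t)\setminus O_{t-1})$. If $\partial_t$ avoids $O_{t-1}$, this is at least $\min(4,|\partial_t|)$. Otherwise four witnesses meet $B_t\setminus D_t$, and it is at least $4$. The witnesses also show that no written-off leg is active at a gain time.

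\begin{lemma}[Loss in a Bad Period]\label{lem:loss}
Over a bad period, $\Psi$ decreases by at least $1$.
\end{lemma}
\begin{proof}
Let it be a period of $x$. Suppose first that it has no gain time. Then $\Psi$ never increases. If no time is calm, it decreases in every step. If some time is calm, more than $q$ branches are clear then, so some leg is written off.

Now suppose there are gain times, and use the notation of Lemma~\ref{lem:bad}. Consider all ordered pairs of gain times such that the second position can be reached from the first in $2L+n$ steps and Lemma~\ref{lem:two}(b) holds. Let $\sigma$ be the largest $d$ that occurs, and let $t^*$ be the first member of such a pair. If there is no such pair, let $\sigma=0$ and let $t^*$ be any gain time.

From time $t^*$ we can repeatedly go to the second position and use the idle steps to clear a leg with at most $\sigma+1$ nodes. Call a leg \emph{large} if it has more than $\max(\sigma+1,20)$ nodes. Since $t^*$ is not good, more than $q-\Lambda$ large legs are clear at time $t^*$. So $q-O(\Lambda)$ large legs are written off in this period.

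Let $O^*$ be the set $O_t$ at the first gain time, and put $c(t)=\mu(\hat C_t\setminus O^*)$ for gain times $t$. By rule (ii), a leg of $O^*$ that is no longer written off at a gain time is burning then. So $c(t)$ exceeds the contribution of $H$ to $\Psi_t$ by an amount between $0$ and $8$. Here we use that the leaves of $H$ at one node form at most two classes in $G$. By Lemma~\ref{lem:two}, $c$ rises by at most $9(\sigma+1)$ from any gain time to a later one.

Cut the period at the gain times into \emph{segments}. By \eqref{eq:psi}, over a segment $\Psi$ changes by at most $1$ minus the size of the legs written off in it. Call a segment \emph{special} if it is the first or the last, or if a leg at $x$ becomes clear in it without being written off. There are $O(\Lambda)$ special segments. The others form $O(\Lambda)$ maximal \emph{runs}. Over a run, $\Psi$ changes by at most the change of $c$ plus $12$, where $4$ accounts for the leaves of $x$.

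Let $(a,a']$ be a segment of a run in which large legs of total size $M>0$ become clear. Then $c(a')-c(a)\le9-M\le-M/2$. We claim that
\begin{equation}\label{eq:irrev}
\hat C_{t'}\subseteq\hat C_t\qquad\text{for all gain times $t\le a$ and $t'\ge a'$.}
\end{equation}
Otherwise $\hat C_t\subseteq\hat C_{t'}$. Then two firefighters can return from position $a'$ to position $a$ in $2L+n$ steps: they follow the strategy to $t'$, clear the leaves at $v_{t'}$, and replay $(t,a]$.

Let $K$ be one of the large legs. Count the clear nodes of $G-x$ that lie in $K$ or have degree at least two in $G-x$. Since $x$ is guarded and burning, every node of $\partial_i\setminus\{x\}$ has degree at least two in $G-x$. So this count rises by at most $1$ over the segment. Hence $H$ loses at least $|K|-1$ clear non-leaves. Applying Lemma~\ref{lem:two} to the return gives $\sigma\ge|K|-1$, a contradiction. This proves \eqref{eq:irrev}.

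List the segments of a run in which large legs become clear as $(a_i,a_i']$, in order. Applying \eqref{eq:irrev} to segment $i+1$ gives $c(a_{i+2})\le c(a_i')$. Sum the drops of $c$ over the odd or the even $i$, whichever gives more. Over the run, $c$ therefore changes by at most $18(\sigma+1)$ minus a quarter of the total size of its large legs.

Altogether, $\Psi$ changes over the period by at most
\[
O(\Lambda)(\sigma+1)-\tfrac14\,\bigl(q-O(\Lambda)\bigr)(\sigma+1).
\]
This is negative by the choice of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Consider a stretch of times none of which is good. Its times outside periods are not calm, so each lowers $\Psi$ by \eqref{eq:psi}. Each period contained in the stretch lowers $\Psi$ by Lemma~\ref{lem:loss}. Allowing for a partial period at each end, the stretch has length at most $(n+2)L+n$.

For each good time $t$, fix a simple set $B_t^*\subseteq B_t$ as in the definition, with $B_0^*=V$ and $B_T^*=\emptyset$. Let $t<t'$ be consecutive good times. We can get from $B_t^*$ into $B_{t'}^*$ in $n^{O(\log n)}$ steps, by following the strategy and then simplifying. Now remove repetitions, up to automorphism, from this sequence of simple sets. Only $n^{O(\log n)}$ of them remain, which gives a winning strategy of length $n^{O(\log n)}$.

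Such a strategy can be guessed and checked in time $n^{O(\log n)}$, which proves the second assertion.
\end{proof}
\end{document}
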